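\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cr}{\mathcal{C}}

\begin{document}
\title{H\'enon and Lozi attractors are not inverse limits of a finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-dimensional hyperbolic attractors are inverse limits of a finite graph, and the H\'enon and Lozi attractors are often compared with inverse limits of unimodal maps. We prove that this comparison fails already for the underlying topological spaces. No Lozi attractor in the Misiurewicz set, and no Benedicks--Carleson H\'enon attractor, embeds in an inverse limit of graphs with a bounded number of edges, whatever the bonding maps are. In particular, these attractors are not chainable. The result also covers orientation preserving maps, arbitrarily close to the tent and quadratic families.

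First, we show that one tangency with a hyperbolic past and future prevents any continuum of pairs of points from collapsing to the diagonal. Next, we show that this property excludes approximation by graphs of bounded size. Finally, we construct the required tangency at each of the parameters considered.
\end{abstract}

\begin{description}
\item[Keywords:] Dynamical systems, H\'enon maps, Lozi maps, inverse limits, chainable continua
\end{description}

\section{Introduction}

A dissipative map of a surface can often be described by a one-dimensional system. Williams \cite{Wi67} showed that a one-dimensional hyperbolic attractor is the inverse limit of a map of a finite graph. Barge and Holte \cite{BH95} showed that, near a quadratic map with an attracting cycle, the global attracting set of a H\'enon map is the inverse limit of that quadratic map. Results of this kind motivated much of the work on unimodal inverse limits, including the proof of the Ingram conjecture \cite{BBS12}.

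There are also signs that such descriptions have limits. Barge \cite{Ba87} found H\'enon maps with homoclinic tangencies which are not conjugate to the natural extension of a map of a branched one-manifold. Boro\'nski and \v{S}timac \cite{BoS23}, building on Crovisier and Pujals \cite{CP18}, conjugated H\'enon and Lozi maps on their strange attractors to natural extensions of maps of densely branching trees. They also proved that no simpler tree gives a conjugacy. Ou \cite{Ou22} proved that the unimodal order of periodic orbit creation fails in the Lozi family arbitrarily near the tent family. His explanation is that the single critical value of a tent map splits into infinitely many once the Jacobian is nonzero.

These obstructions concern the map. They do not decide whether the attractor, as a topological space, is a unimodal inverse limit: a homeomorphism need not respect the dynamics, and an inverse limit of complicated trees can be chainable. Bruin and \v{S}timac \cite{BrS13}, referring to Barge's work, suggested that the case of Barge and Holte may be the only one in which a H\'enon attractor is homeomorphic to a unimodal inverse limit. In this paper we confirm this for the standard H\'enon and Lozi strange attractors. We also allow any finite graph and any sequence of bonding maps.

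The Lozi and H\'enon families are
\[
\mathbf{L}_{a,b}(x,y)=(1-a|x|+y,\,bx),\qquad \mathbf{H}_{a,b}(x,y)=(1-ax^{2}+y,\,bx).
\]
The map with parameters $(a,b)$ in \cite{Ou22} is conjugate to $\mathbf{L}_{a,-b}$. Let $X$ be the fixed point in $\{x>0\}$, and let $\Lambda$ be the closure of $W^{u}(X)$. Put
\[
P_{\mathrm{Lozi}}=\{(a,b);\ b\neq0,\ -\tfrac47\leq b\leq\tfrac12,\ a\sqrt2>2+|b|,\text{ and }\Lambda\text{ is bounded}\}.
\]
This set contains the whole Misiurewicz set $\{b>0,\ a\sqrt2>2+b,\ 2a+b<4\}$, on which $\Lambda$ is the strange attractor \cite{Mi80,MS18}. For each $a\in(\sqrt2,2)$, it also contains $(a,b)$ for all small $b\neq0$ of either sign. Let $P_{\mathrm{BC}}$ be the positive measure set of Benedicks--Carleson parameters \cite{BC91}, as constructed by Wang and Young \cite{WY01} for both signs of $b$, in a sufficiently small neighborhood of $(2,0)$. Its properties are recalled in Theorem \ref{thm:BC}. An \emph{$\epsilon$-map} is a continuous map whose fibers have diameter less than $\epsilon$.

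\begin{thm*}[The main theorem]
Let $f=\mathbf{L}_{a,b}$ with $(a,b)\in P_{\mathrm{Lozi}}$, or $f=\mathbf{H}_{a,b}$ with $(a,b)\in P_{\mathrm{BC}}$. For every $k$ there exists $\epsilon>0$ such that $\Lambda$ has no $\epsilon$-map into a graph with at most $k$ edges.

Consequently, $\Lambda$ does not embed in any inverse limit of graphs with a bounded number of edges. In particular, it is not homeomorphic to an inverse limit of interval maps.
\end{thm*}

This is part of Theorem \ref{thm:main}. Thus the passage from one to two dimensions can be detected from the attractor alone, without knowing the map. We also show that $\Lambda$ is a tree-like continuum of positive span, a property known from the example of Ingram \cite{In72}.

To prove the theorem, first we study continua of pairs of points. We assume that every nondegenerate subcontinuum of $\Lambda$ spreads over $\Lambda$ under iteration, which is a version of a notion of Kato \cite{Ka93}. We show that one suitable tangency then keeps every continuum of pairs from converging to the diagonal (Theorem \ref{thm:distal}). The mechanism is the splitting of critical values emphasized in \cite{Ou22}.

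Second, we show that this property rules out $\epsilon$-maps into graphs of bounded size (Theorem \ref{thm:graph}). The proof combines the classical mountain climbing argument with a descent in time. The resulting criterion applies to $C^{2}$ surface diffeomorphisms, with no assumption on the Jacobian (Corollary \ref{cor:criterion}).

Finally, we verify the hypotheses in the two families. For Lozi maps, we extend Misiurewicz's growth argument \cite{Mi80} from segments to continua. For H\'enon maps, we use the estimates of \cite{BC91,BY00,BV01,WY01}. In both families, the tangency is a non-recurrent critical point on an unstable leaf of a horseshoe. We find it by a nested selection modeled on Schmidt's game \cite{Sc66}, which plays the role of the gap lemma of Newhouse \cite{Ne79}.

\section{The fold model}

\subsection{Continua}

A continuum is a nonempty compact connected metric space. We use three standard facts; see \cite{Na92} for the first two.
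\begin{itemize}
\item[(T1)] Each component of a proper closed subset of a continuum meets the boundary of that subset. Each point of a continuum lies in subcontinua of all smaller diameters.
\item[(T2)] If the image of a continuous real function on a continuum contains a compact interval $I$, then some subcontinuum is mapped onto $I$. Passing to it is called \emph{trimming}.
\item[(T3)] A closed subset of a square contains a continuum joining two given opposite sides, or it misses some path joining the other two sides.
\end{itemize}

A homeomorphism $f$ of a nondegenerate continuum $\Lambda$ is \emph{fully expansive} if $f^{n}(E)\to\Lambda$ in the Hausdorff metric as $n\to+\infty$, for every nondegenerate subcontinuum $E$.

\begin{lem}\label{lem:uniform}
Let $f$ be fully expansive and $c>0$. There exist $T\geq1$ and $c'>0$ such that every subcontinuum $E$ with $\diam E\geq c$ has the following properties.
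\begin{enumerate}
\item For some $1\leq i\leq T$, the set $f^{i}(E)$ is $c$-dense and has diameter greater than $\frac12\diam\Lambda$.
\item $\diam f^{n}(E)\geq c'$ for all $n\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $c<\frac14\diam\Lambda$. The subcontinua of diameter at least $c$ form a compact set, and being at Hausdorff distance less than $c$ from $\Lambda$ is an open condition. This gives (1). By (1), the times at which $\diam f^{n}(E)\geq c$ have gaps at most $T$. Uniform continuity gives (2).
\end{proof}

\subsection{Hyperbolic folds}

Let $f$ be a $C^{2}$ surface diffeomorphism or a Lozi map. A \emph{horseshoe} is the $f$-orbit of an infinite, transitive, locally maximal hyperbolic set of an iterate of $f$. A relatively compact half-orbit is \emph{hyperbolic} if it carries an invariant splitting into a uniformly expanded and a uniformly contracted direction, with angles bounded below. For Lozi maps, we require in both definitions that the points at which $f$ is applied stay a positive distance from $\{x=0\}$.

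A point $z$, with orbit $z_{i}=f^{i}(z)$, is a \emph{hyperbolic fold} if the following hold.
\begin{itemize}
\item[(F1)] The half-orbits $(z_{i})_{i\leq0}$ and $(z_{i})_{i\geq1}$ are hyperbolic.
\item[(F2)] The point $z$ lies on the unstable manifold of a point of a horseshoe $\K$.
\item[(F3)] There are smooth coordinates $(\xi,\zeta)$ centered at $z$ in which $W^{u}_{\mathrm{loc}}(z)$ and $f^{-1}(W^{s}_{\mathrm{loc}}(z_{1}))$ are, near $z$, Lipschitz graphs $\zeta=g(\xi)$ and $\zeta=h(\xi)$, with $g(\xi)<h(\xi)$ for $\xi\neq0$. For Lozi maps, we require $\xi=x$.
\end{itemize}
An invariant set \emph{contains} the fold if it contains $z$ and $\K$. A quadratic homoclinic tangency of a periodic point of a horseshoe is an example.

The next lemma is standard hyperbolic theory. We include the proof in Appendix \ref{app:charts}.

\begin{lem}\label{lem:charts}
Let $z$ be a hyperbolic fold. There are uniformly bi-Lipschitz charts $(u_{i},s_{i})$ centered at $z_{i}$, and $\lambda_{*}>1$, such that the following hold for each small $r>0$. Put
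\[
B_{i}=\{|u_{i}|,|s_{i}|\leq r\},\qquad B_{i}'=\{|u_{i}|,|s_{i}|\leq r/2\}.
\]
\begin{enumerate}
\item For $i\neq0$, the map $f$ preserves both axes and the signs of both coordinates on $B_{i}$, and
\begin{equation}\label{eq:box}
|u_{i+1}\circ f|\geq\lambda_{*}|u_{i}|,\qquad|s_{i+1}\circ f|\leq\lambda_{*}^{-1}|s_{i}|.
\end{equation}
\item There is a rectangle $Q=\{|\xi|\leq3\rho,|\zeta|\leq\rho'\}\subset B_{0}'\cap f^{-1}(B_{1}')$ on which $|g|,|h|<\rho'/2$. In $Q$, the graphs of $g$ and $h$ are $\{s_{0}=0\}$ and $\{u_{1}\circ f=0\}$.
\item Define
\begin{align*}
U_{m}&=\{w\in Q;\ f^{-i}(w)\in B_{-i}\text{ for }0\leq i\leq m\},&\sigma&=s_{-m}\circ f^{-m},\\
S_{k}&=\{w\in Q;\ f^{i}(w)\in B_{i}\text{ for }1\leq i\leq k\},&\tau&=u_{k}\circ f^{k}.
\end{align*}
There are $C>1$ and positive sequences $M_{m}$, $L_{k}$, whose consecutive ratios lie in $[\lambda_{*},C]$, with the following property for large $m$ and $k$. Each vertical segment of $Q$ meets $U_{m}$ (resp. $S_{k}$) in one interval, on which $\sigma$ (resp. $\tau$) increases from $-r$ to $r$, and
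\begin{equation}\label{eq:slopes}
C^{-1}M_{m}\leq\partial_{\zeta}\sigma\leq CM_{m},\qquad C^{-1}L_{k}\leq\partial_{\zeta}\tau\leq CL_{k}.
\end{equation}
\end{enumerate}
\end{lem}

Boxes with invariant axes satisfying (\ref{eq:box}) also exist along any orbit of a horseshoe, and around a saddle fixed point $X$. A continuum \emph{crosses} $W^{s}(X)$ if one of its forward iterates has a subcontinuum which lies in the box around $X$ and meets both sides of the stable axis.

\begin{lem}\label{lem:cross}
Let $\Lambda=\overline{W^{u}(X)}$ be compact. If every nondegenerate subcontinuum of $\Lambda$ crosses $W^{s}(X)$, then $f$ is fully expansive on $\Lambda$.
\end{lem}

\begin{proof}
Let $E$ cross $W^{s}(X)$. By iterating and trimming, we obtain subcontinua of $f^{n}(E)$ which converge to the unstable axis of the box. Hence every compact arc of $W^{u}(X)$ is close to $f^{n}(E)$ for all large $n$.
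\end{proof}

\subsection*{An outline of the proof of the main theorem (Theorem \ref{thm:main})}

If $\Lambda$ were close to a graph with few edges, then two separated arcs would have iterates which run along the same edge. The two arcs could then be traversed together, with backtracking, so that their $n$-th images always stay close.

On the other hand, the arcs have portions which follow the past of a fold for $m$ steps, and then its future for $k$ steps. These portions turn at different critical values, about $1/M_{m}$ apart. After $k$ further steps, the tips are about $L_{k}/M_{m}$ apart. We divide the available time between $m$ and $k$ so that this ratio is of order one. Then one arc reaches a place, exactly at time $n$, where the other cannot follow.

\section{The separation of continua}

Let $F=f\times f$, and give $\Lambda\times\Lambda$ the maximum metric. For a continuum $Z\subset\Lambda\times\Lambda$, let
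\[
\sep Z=\max\{d(x,y);\ (x,y)\in Z\}.
\]
We say that $f$ is \emph{continuum-wise distal} on $\Lambda$ if for each $c>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:distal}
\diam Z\geq c\text{ and }\sep Z\geq c\quad\Longrightarrow\quad\sep F^{n}(Z)\geq\delta\text{ for all }n\geq0.
\end{equation}

In this section, $\Lambda$ is an invariant continuum which contains a hyperbolic fold, and $f$ is fully expansive on it. We take all boxes of diameter less than $\frac12\diam\Lambda$. A map from a continuum \emph{spans} $B_{i}'$ if its image lies in $B_{i}'$ and meets both sides $u_{i}=\pm r/2$.

\begin{lem}\label{lem:route}
For each $c>0$ there are $T$ and $m_{0}$ with the following property. Let $m\geq m_{0}$, and let $x:Y\to\Lambda$ be a continuous map of a continuum with $\diam x(Y)\geq c$. Then for some $1\leq i\leq T$, the restriction of $f^{i}\circ x$ to a subcontinuum spans $B_{-m}'$.
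\end{lem}

\begin{proof}
Choose three nearby points $q_{-},q,q_{+}\in\K$, in this order on one local unstable manifold, whose forward orbits are dense in $\K$. Let $A_{-j}$ be boxes of size $r'$ along the backward orbit of $q$. Let $J_{\pm}$ be small arcs around $q_{\pm}$ in the unstable axis of $A_{0}$, not containing $q$.

The unstable axis of $B_{-m}$ lies in an unstable manifold of uniformly bounded size of a point of $\K$. These manifolds vary continuously, and the orbits of $q_{\pm}$ are dense. Hence there is $T_{1}$ such that, for each large $m$ and each sign, some $f^{j}(J_{\pm})$ with $j\leq T_{1}$ contains an arc running across $B_{-m}$ inside $\{|s_{-m}|\leq r/4\}$. By (T2), it is therefore enough to find, in bounded time, a subcontinuum whose image is as close to the unstable axis of $A_{0}$ as we prescribe, and whose $u$-coordinate covers $J_{-}$ or $J_{+}$.

Fix a large $l$, and then a small $\eta>0$. By Lemma \ref{lem:uniform}, $f^{i}(x(Y))$ is $\eta$-dense for some bounded $i\geq1$. Choose $t_{0}$ such that $f^{i}(x(t_{0}))$ is $\eta$-close to $f^{-l}(q)$. Its next $l$ iterates are near the centers of the boxes. Let $Y'$ be the component of $t_{0}$ in the proper closed subset
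\[
\{t\in Y;\ f^{i+j}(x(t))\in A_{j-l}\text{ for }0\leq j\leq l\}.
\]
By (T1) and (\ref{eq:box}), $Y'$ has a point with $|s|=r'$ at $j=0$, or with $|u|=r'$ at $j=l$. In the first case, $f^{i}(x(Y'))$ has a definite diameter and stays in the boxes for $l$ steps. This contradicts Lemma \ref{lem:uniform}(1) when $l$ is large. In the second case, the $u$-coordinate of $f^{i+l}(x(Y'))$ covers $J_{-}$ or $J_{+}$, and $|s|\leq\lambda_{*}^{-l}r'$ on this set.
\end{proof}

\begin{thm}\label{thm:distal}
If $f$ is fully expansive on an invariant continuum $\Lambda$ which contains a hyperbolic fold, then $f$ is continuum-wise distal on $\Lambda$.
\end{thm}

\begin{proof}
Let $Q'=\{|\xi|\leq2\rho,|\zeta|\leq3\rho'/4\}$. We may take $c$ so small that the $c$-neighborhood of each $B_{i}'$ lies in $B_{i}$. We may also assume that a point $c$-close to $w\in Q'$ lies in $Q$, with $\xi$-coordinate within $\rho$ of $\xi(w)$. The positive constants $c_{1},c_{2},\dots$ below depend only on $c$ and $f$.

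Let $Z$ be as in (\ref{eq:distal}), and let $n\geq0$. Let $j\leq n$ be the last time at which $\sep F^{j}(Z)\geq c$, and put $N=n-j$. For bounded $N$, uniform continuity of $f^{-1}$ gives a lower bound for $\sep F^{n}(Z)$. So we assume that $N$ is large in terms of $c$.

By Lemma \ref{lem:uniform}(2), $\diam F^{j}(Z)\geq c_{1}$ for some $c_{1}\leq c/4$. Choose a subcontinuum $Y\subset F^{j}(Z)$ of diameter $c_{1}$ which contains a pair at distance at least $c$. Let $x,y:Y\to\Lambda$ be the two projections, named so that $\diam x(Y)=c_{1}$. For all $t\in Y$,
\begin{equation}\label{eq:close}
d(x(t),y(t))\geq c/2,\qquad d(f^{i}x(t),f^{i}y(t))<c\quad\text{for }1\leq i\leq N.
\end{equation}

First, we divide the time. Let $m$ be the least positive integer with $L_{N-m}/M_{m}\leq1/(2C^{2})$. Both $m$ and $N-m$ tend to infinity with $N$. By Lemma \ref{lem:route}, after shrinking $Y$, the map $f^{i}x$ spans $B_{-m}'$ for some $1\leq i\leq T$, where $T$ depends only on $c_{1}$. Put $k=N-m-i$. Since consecutive ratios are bounded,
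\begin{equation}\label{eq:balance}
c_{2}\leq L_{k}/M_{m}\leq1/(2C^{2}).
\end{equation}

Second, we follow the past of the fold. Trim $m$ times, so that $f^{i+l}x(Y)\subset B_{l-m}'$ for $0\leq l\leq m$ and $f^{i+m}x$ spans $B_{0}'$. The last image lies in $\{|s_{0}|\leq\lambda_{*}^{-m}r\}$. Trimming in $u_{0}$ and then in $\xi$, we arrange that it lies in $Q'$ and that its $\xi$-coordinate covers $[-2\rho,2\rho]$. Put $\alpha=f^{i+m}x$ and $\beta=f^{i+m}y$. By (\ref{eq:close}), both maps take values in $U_{m}$, and the $\xi$-coordinate of each covers $[-\rho,\rho]$.

The continua $f^{i}x(Y)$ and $f^{i}y(Y)$ stay in the boxes for $m$ steps. As $m\to\infty$, their diameters tend to zero uniformly by Lemma \ref{lem:uniform}(1), and their $u_{-m}$-coordinates tend to zero by (\ref{eq:box}). The distance between $f^{i}x(t)$ and $f^{i}y(t)$ is bounded below, by (\ref{eq:close}) and $i\leq T$. So their $s_{-m}$-coordinates are separated. After interchanging $\alpha$ and $\beta$ if necessary,
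\begin{equation}\label{eq:heights}
\sigma(\beta(t'))-\sigma(\alpha(t))\geq c_{3}\quad\text{for all }t,t'\in Y.
\end{equation}

Third, we compare the two tips. Extend $\tau$ continuously to $Q$, by $r$ above $S_{k}$ and by $-r$ below it. On vertical segments, $\tau$ is nondecreasing and $CL_{k}$-Lipschitz, and it vanishes on the graph of $h$. The strip $U_{m}$ lies within vertical distance $Cr/M_{m}$ of the graph of $g$. Since $g\leq h$ and $g(0)=h(0)$, (\ref{eq:balance}) gives
\begin{equation}\label{eq:range}
\tau\leq r/2\text{ on }U_{m},\qquad\tau\geq-r/2\text{ on }U_{m}\cap\{\xi=0\}.
\end{equation}
Let $t$ maximize $\tau\circ\alpha$. By (\ref{eq:range}), $|\tau(\alpha(t))|\leq r/2$, so $\alpha(t)\in U_{m}\cap S_{k}$. At the abscissa $\xi_{*}$ of this point, $h-g\leq Cr(M_{m}^{-1}+L_{k}^{-1})$. By (F3), $|\xi_{*}|<\rho$ when $N$ is large. Hence there is $t'$ with $\xi(\beta(t'))=\xi_{*}$.

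By (\ref{eq:heights}) and (\ref{eq:slopes}), $\beta(t')$ lies above $\alpha(t)$ by at least $c_{3}/(CM_{m})$. By (\ref{eq:range}), it also lies in $S_{k}$, with $|\tau(\beta(t'))|\leq r/2$. Using the maximality of $t$, we get
\begin{equation}\label{eq:tips}
\tau(\beta(t'))-\tau(\alpha(t'))\geq\tau(\beta(t'))-\tau(\alpha(t))\geq\frac{c_{3}L_{k}}{C^{2}M_{m}}\geq\frac{c_{2}c_{3}}{C^{2}}.
\end{equation}

Finally, (\ref{eq:box}) shows that $f^{l}\beta(t')\in B_{l}'$ for $1\leq l\leq k$. By (\ref{eq:close}), $\alpha(t')\in S_{k}$. Thus the left side of (\ref{eq:tips}) is the difference of the $u_{k}$-coordinates of the two members of a pair in $F^{n}(Z)$. The charts are uniformly bi-Lipschitz, so the theorem follows.
\end{proof}

\section{Maps into graphs}

In this section, $f$ is a homeomorphism of a continuum $\Lambda$ which contains an arc.

\begin{thm}\label{thm:graph}
Suppose that $f$ is fully expansive and continuum-wise distal. For every $k$ there exists $\epsilon>0$ such that $\Lambda$ has no $\epsilon$-map into a graph with at most $k$ edges.
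\end{thm}

\begin{proof}
Let $\phi:\Lambda\to G$ be such a map, with $G$ connected and $\epsilon<\diam\Lambda$. After subdividing each edge once and doubling $k$, we may assume that $G$ has no loops and that $\phi(\Lambda)$ meets at least two open edges. Let $V$ be the vertex set, so $\#V\leq2k$.

We choose constants independently of $\phi$. Fix $2k+1$ points of $\Lambda$, and $c>0$ such that their mutual distances are at least $10c$. Let $T$ be given by Lemma \ref{lem:uniform} for $c$. Choose $0<\eta<c/(4k+1)$ such that $f,\dots,f^{T}$ map sets of diameter at most $\eta$ to sets of diameter less than $c$. Let $\delta$ be given by (\ref{eq:distal}) for $\eta$. Take $\epsilon<\delta$ such that $f^{0},\dots,f^{-T}$ map sets of diameter less than $\epsilon$ to sets of diameter less than $\eta$.

Let $V_{n}=(\phi\circ f^{n})^{-1}(V)$. Call an arc \emph{$n$-cut} if it has diameter at least $c$ and each of its subarcs of diameter at least $\eta$ meets $V_{n}$. We prove three incompatible statements.

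First, there is an $n$-cut arc for all large $n$. By full expansivity, there is an arc $A$ of diameter at least $c$. Choose finitely many nondegenerate subarcs such that every subarc of $A$ of diameter at least $\eta$ contains one of them. For large $n$, the image of each under $\phi\circ f^{n}$ meets two open edges, and hence meets $V$.

Second, there is no $n$-cut arc for $0\leq n\leq T$. Indeed, $V_{n}$ is then a union of at most $2k$ sets of diameter less than $\eta$. On an arc of diameter at least $c$, the distance to a suitable point takes all values in $[0,c]$. Its values on $V_{n}$ lie in $2k$ intervals of length $\eta$. They therefore miss a closed subinterval of $[0,c]$ of length $\eta$. Trimming gives a subarc of diameter at least $\eta$ which misses $V_{n}$.

Third, if there is an $n$-cut arc $A$ with $n>T$, then there is an $n'$-cut arc with $n-T\leq n'<n$. Choose $1\leq i\leq T$ such that $f^{i}(A)$ is $c$-dense, and put $n'=n-i$. Near each of the $2k+1$ chosen points, take a subarc of $f^{i}(A)$ of diameter $c$. These subarcs are at mutual distance at least $6c$. By the choice of $\eta$, each meets $V_{n'}$.

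Suppose that none of them is $n'$-cut. Then each has a subarc of diameter at least $\eta$ which misses $V_{n'}$. Extend that subarc, inside the larger one, until it first meets $V_{n'}$. We obtain $2k+1$ arcs, each meeting $V_{n'}$ at one endpoint and nowhere else. Under $\phi\circ f^{n'}$, each is mapped onto an interval in an edge, beginning at an end of that edge. There are at most $2k$ such ends. So two of the arcs, say $A_{1}$ and $A_{2}$, have nested images
\[
\phi f^{n'}(A_{1})\subset\phi f^{n'}(A_{2})=I.
\]
Replace $A_{2}$ by a subarc whose endpoints map to the two ends of $I$, and identify $I$ with a real interval. The function $\phi f^{n'}(x)-\phi f^{n'}(y)$ vanishes somewhere on every path from the bottom to the top of $A_{1}\times A_{2}$. By (T3), its zero set contains a continuum $Z$ which projects onto $A_{1}$. Then $\diam Z\geq\eta$ and $\sep Z\geq6c\geq\eta$. But $\sep F^{n'}(Z)<\epsilon<\delta$, since $\phi$ is an $\epsilon$-map. This contradicts (\ref{eq:distal}), and proves the third statement.

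The first and third statements give an $n$-cut arc with $0\leq n\leq T$, contrary to the second.
\end{proof}

A continuum $\Lambda$ has \emph{positive span} \cite{Le64} if some continuum in $\Lambda\times\Lambda$ has equal projections and misses the diagonal.

\begin{prop}\label{prop:span}
Under the assumptions of Theorem \ref{thm:graph}, $\Lambda$ has positive span.
\end{prop}

\begin{proof}
Take disjoint arcs $A_{1},A_{2}$. Let $c>0$ be less than their diameters and their distance, and let $\delta$ be as in (\ref{eq:distal}). The set $\{(x,y)\in A_{1}\times A_{2};\ d(f^{n}x,f^{n}y)\leq\delta/2\}$ contains no continuum joining opposite sides. By (T3), its complement contains a path joining each pair of opposite sides. The two paths intersect, so their union $Z_{n}$ is a continuum which projects onto both arcs. Any Hausdorff limit of $F^{n}(Z_{n})$ has both projections equal to $\Lambda$ and misses the diagonal.
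\end{proof}

\begin{cor}\label{cor:criterion}
Let $f$ be a $C^{2}$ surface diffeomorphism or a Lozi map. Suppose that $f$ is fully expansive on an invariant continuum $\Lambda$ which contains an arc and a hyperbolic fold. Then $\Lambda$ has positive span, and the conclusion of Theorem \ref{thm:graph} holds.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:distal} and \ref{thm:graph} with Proposition \ref{prop:span}.
\end{proof}

\section{The geometry of the Lozi attractors}

Let $(a,b)\in P_{\mathrm{Lozi}}$. After rescaling $y$, we write $f(x,y)=(1-a|x|+by,\,x)$. Put
\[
\lambda=\tfrac12\bigl(a+\sqrt{a^{2}-4|b|}\bigr),\qquad\text{so that}\qquad a=\lambda+|b|/\lambda,\quad\lambda>\sqrt2.
\]
The \emph{width} $w(E)$ of a continuum is the length of its projection to the $x$-axis. A segment is \emph{unstable} if its slope has modulus at most $1/\lambda$. Each affine branch of $f$ maps unstable segments to unstable segments, and multiplies their width by at least $\lambda$. Similarly, the inverse branches preserve and expand the stable cone $|\Delta x|\leq(|b|/\lambda)|\Delta y|$; see \cite[Appendix A]{Ou22}. Hence every bounded half-orbit which stays away from $\{x=0\}$ is hyperbolic.

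\subsection{The iterates of a segment}

\begin{lem}\label{lem:critical}
If $(0,y)\in\Lambda$, then $by>-|b|$.
\end{lem}

\begin{proof}
Write the orbit as $(x_{n},x_{n-1})$, with $x_{0}=0$ and $x_{-1}=y$. Then
\begin{equation}\label{eq:rec}
bx_{n-1}=x_{n+1}-1+a|x_{n}|.
\end{equation}
We use $a>\sqrt2+|b|/\sqrt2$ throughout. The orbit is bounded, so (\ref{eq:rec}) gives $\sup|x_{n}|\leq1/(a-1-|b|)<4.1$.

Suppose that $b<0$ and $y\geq1$. Then $|x_{-2}|\geq(a-1)/|b|>1.43$, and $|x_{-3}|\geq a|x_{-2}|/|b|>3.18\cdot1.43>4.1$.

Suppose that $b>0$ and $y\leq-1$. Then $x_{-2}\geq(a-1)|y|/b>\frac32|y|$. Next, $bx_{-3}\geq(\frac32a-2)|y|>b$. Hence $x_{-4}>(a+\frac12)/b>4.1$. Both cases are impossible.
\end{proof}

In particular,
\begin{equation}\label{eq:values}
f(\Lambda\cap\{x=0\})\subset\{x>3/7\}.
\end{equation}

\begin{lem}\label{lem:segment}
Every nondegenerate unstable segment in $\Lambda$ meets $W^{s}(X)$ transversally at an interior point whose forward orbit avoids $\{x=0\}$.
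\end{lem}

\begin{proof}
Iterate the segment, keeping the longer part whenever it is cut by $\{x=0\}$. If cuts never occurred at consecutive times, the width would grow by a factor $\lambda^{2}/2>1$ every two steps. So we reach a segment $J\subset\Lambda\cap\{x\geq0\}$ which joins a point $p\in f(\Lambda\cap\{x=0\})$ to a point $q\in\{x=0\}$. The interior points of $J$ have avoided $\{x=0\}$ up to that time.

The eigenvalues at $X$ are $-\nu$ and $\mu=b/\nu$, where $\nu=\frac12(a+\sqrt{a^{2}+4b})\geq\lambda$. The function $u=x-\mu y-1/(1+\nu)$ satisfies $u\circ f=-\nu u$ on $\{x\geq0\}$. Since $|b|\leq\frac47<\nu/(1+\nu)$, Lemma \ref{lem:critical} gives $u<0$ on $\Lambda\cap\{x=0\}$. Thus $u(q)<0<u(p)$, and $J$ crosses $\{u=0\}$ at an interior point $v$.

The connected set $f([v,q])\subset\Lambda\cap\{u\geq0\}$ misses $\{x=0\}$ and contains $f(q)$. So both $v$ and $f(v)$ lie in $\{x>0\}$. On $\{u=0,x\geq0\}$, the map is a contraction toward $X$ with ratio $\mu$. Therefore the orbit of $v$ stays in $\{x>0\}$ and converges to $X$.
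\end{proof}

\subsection{The iterates of a continuum}

\begin{prop}\label{prop:LoziE}
The map $f$ is fully expansive on $\Lambda$.
\end{prop}

\begin{proof}
We treat $f$ and $f^{-1}$ together. After interchanging the coordinates for $f^{-1}$, both have the form $g(x,y)=(\mathrm{const}\pm\alpha|x|\pm\beta y,\,x)$, where
\[
(\alpha,\beta,\chi)=(a,|b|,\lambda)\quad\text{or}\quad(a/|b|,1/|b|,\lambda/|b|).
\]
In both cases $\alpha=\chi+\beta/\chi$, $\alpha-\beta>1$, and $\beta<\chi$. Define the \emph{thickness} $t(E)$ to be the minimum of $\max_{E}|y-\ell(x)|$ over affine functions $\ell$ with $|\ell'|\leq1/\chi$. If $E$ lies in $\{x\geq0\}$ or in $\{x\leq0\}$, then
\begin{equation}\label{eq:flat}
w(gE)\geq\chi w(E)-2\beta t(E),\qquad t(gE)\leq(\beta/\chi)t(E).
\end{equation}
Indeed, the first coordinate of $g$ on $E$ is within $\beta t(E)$ of an affine function $A(x)$ with $|A'|\geq\chi$, and we can use $A^{-1}$ as the new function $\ell$.

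Let $E\subset\Lambda$ be a nondegenerate continuum. Every nondegenerate continuum has a nondegenerate subcontinuum in one of the two closed half-planes. Hence, for each $N$, there is a nondegenerate continuum $E_{N}\subset E$ such that each $f^{i}(E_{N})$ with $|i|\leq N$ lies in one of them. Take $g=f$ if the width of $E_{N}$ is at least its height, and $g=f^{-1}$ otherwise. Chords with $|\Delta y|\leq|\Delta x|$ keep this property and do not lose width, since $\alpha-\beta>1$. Together with (\ref{eq:flat}), this gives
\begin{equation}\label{eq:ratio}
t(g^{N}E_{N})\leq(\beta/\chi)^{N}w(g^{N}E_{N}).
\end{equation}
Continue to iterate $g$. Whenever the continuum is cut by $\{x=0\}$, trim it to the longer side of its projection. The thickness never increases.

Suppose that $g=f^{-1}$ and $N$ is large. Then $\chi/2>1.2$. By (\ref{eq:flat}) and (\ref{eq:ratio}), the width grows by a factor at least $1.1$ at each step. This is impossible in $\Lambda$.

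So $g=f$ for all large $N$. While the width is less than $3/7$, there are no two consecutive cuts, by (\ref{eq:values}). Since $\lambda^{2}/2>1$, the width then grows by a definite factor every two steps. Thus some iterate of $E$ contains a continuum $E_{N}'$ of width at least $3/7$ and thickness at most $(|b|/\lambda)^{N}\diam\Lambda$. A subsequence of $E_{N}'$ converges to an unstable segment in $\Lambda$. Trim $E_{N}'$ over a small interval around the point given by Lemma \ref{lem:segment}. By transversality, the result crosses $W^{s}(X)$ for large $N$ in the subsequence. Lemma \ref{lem:cross} completes the proof.
\end{proof}

\subsection{A non-recurrent critical value}

Let $P$ be a nonempty compact subset of a line or a smooth arc. A \emph{$P$-interval} is a closed interval centered at a point of $P$. The set $P$ is \emph{$\theta$-perfect} if every sufficiently short $P$-interval $J$ contains two disjoint $P$-intervals of length $\theta|J|$. It is \emph{uniformly perfect} if this holds for some $\theta>0$. This property is preserved by bi-Lipschitz maps.

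We use the following standard fact \cite[Chapter 4]{PT93}. For a Smale horseshoe of a $C^{2}$ map, the holonomy along unstable leaves is bi-Lipschitz. The local leaves meet a transversal in a bi-Lipschitz copy of a dynamically defined Cantor set, and hence in a uniformly perfect set.

\begin{lem}\label{lem:LoziGame}
Every uniformly perfect set $P\subset\Lambda\cap\{y=0\}$ contains a point whose forward orbit stays a positive distance from $\{x=0\}$.
\end{lem}

\begin{proof}
Let $P$ be $\theta$-perfect. Given $N$, let $l$ satisfy $2N<2^{l}\leq4N$. Since $\theta^{l}$ decreases polynomially in $N$, we can fix $N$ with $\theta^{l}\lambda^{N}\geq2$.

Each set $f^{-i}\{x=0\}$ with $0\leq i<N$ is a simple polygonal line with finitely many edges, all in the stable cone. A sufficiently small disc meeting $\Lambda$ meets at most two edges of each line. So, for small $r$, an unstable segment of width $r$ which meets $\Lambda$ has at most $2N$ points on these lines.

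Suppose that $J$ is a $P$-interval on which $f^{n}$ is affine, and $w(f^{n}J)=r$. We can start with $n=0$. The interval $J$ contains $2^{l}$ disjoint $P$-intervals of length $\theta^{l}|J|$. The image of one of them under $f^{n}$ misses all $N$ lines. Let $J'$ be its middle half. For $0\leq i<N$, the segment $f^{n+i}(J')$ is at distance at least $\theta^{l}r/4$ from $\{x=0\}$. Moreover, $w(f^{n+N}J')\geq r$. Shrink $J'$ about its center to get equality, and repeat. The nested intervals converge to the required point of $P$.
\end{proof}

\begin{prop}\label{prop:LoziF}
The set $\Lambda$ contains a hyperbolic fold.
\end{prop}

\begin{proof}
By Lemma \ref{lem:segment}, $X$ has a transverse homoclinic orbit which avoids $\{x=0\}$. Hence $X$ belongs to a Smale horseshoe $\K$ away from that line. The horseshoe and its unstable leaves lie in $\Lambda$.

The unstable eigenline of $X$ meets $\{x=0\}$ at a point whose preimages all lie on that eigenline in $\{x>0\}$. So this point belongs to $W^{u}(X)$. The nearby leaves of $\K$ are unstable segments. They meet $\{x=0\}$ in a uniformly perfect set $P_{0}$, whose preimages stay away from $\{x=0\}$. Lemma \ref{lem:LoziGame}, applied to $f(P_{0})$, gives a point $z=(0,y_{0})\in P_{0}$ which satisfies (F1) and (F2).

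The local stable manifold of $f(z)$ is a segment with direction $(\kappa,1)$, where $|\kappa|\leq|b|/\lambda$. Its preimage is the graph $y-y_{0}=(\kappa x+a|x|)/b$. The two slopes of this graph have opposite signs and moduli at least $\lambda/|b|>1/\lambda$. Thus (F3) holds with $\zeta=\operatorname{sign}(b)(y-y_{0})$.
\end{proof}

\section{The geometry of the H\'enon attractors}

\subsection{The Benedicks--Carleson parameters}

Let $f=\mathbf{H}_{a,b}$. We first state the known results that we use. The letters $K,c,\delta,\rho$ now denote the constants of that theory. They are fixed first. Then $a$ is taken close to $2$, and finally $|b|$ is taken small. A curve is $C^{2}(b)$ if its slope and curvature are $O(|b|)$.

\begin{thm}[Benedicks, Carleson, Viana, Wang, Young]\label{thm:BC}
For $(a,b)\in P_{\mathrm{BC}}$ there is a trapping region $R_{0}$, close to $[-1,1]\times\{0\}$, with horizontal top and bottom sides and height $O(|b|)$. Let $R_{k}=f^{k}(R_{0})$ and $\Omega=\bigcap_{k}R_{k}\supset\Lambda$. Let $\partial_{k}$ be the image under $f^{k}$ of the two horizontal sides.
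\begin{enumerate}
\item \emph{Critical regions.} Let $Q^{(0)}=R_{0}\cap\{|x|\leq\delta\}$. For each box $Q^{(k-1)}$, every component of $Q^{(k-1)}\cap R_{k}$ is a strip between two $C^{2}(b)$ arcs of $\partial_{k}$ running across $Q^{(k-1)}$. Two vertical segments cut one box $Q^{(k)}$ from each such strip. Its length is approximately $\min(2\delta,\rho^{k})$, and its height is $O(|b|^{k/2})$. The critical set $\Cr$ consists of the intersection points of nested sequences of boxes. Points of $\Cr\cap Q^{(k)}$ lie within $O(|b|^{k/4})$ of the center of $Q^{(k)}$.

\item \emph{Critical orbits.} Each horizontal side of a box has a unit tangent vector $v$ with $\|Df^{j}v\|\leq(K|b|)^{j}$ for all $j\geq0$. Each $z\in\Cr$ satisfies $\|Df^{j}(z)(0,1)\|\geq K^{-1}e^{cj}$ for all $j\geq0$.

\item \emph{Coding.} There is a continuous surjection from a subshift onto $\Omega$, under which each point outside $\bigcup_{n\in\mathbb{Z}}f^{n}(\Cr)$ has one preimage.

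\item \emph{Long stable leaves.} Let $p\in\Omega$ lie outside $Q^{(0)}$, with $\|Df^{j}(p)(1,0)\|\geq1$ for all $j\geq0$. Then $p$ lies on an exponentially contracted curve $x=\Gamma(y)$ which crosses $R_{0}$ from bottom to top, with $|\Gamma'|\leq K$ and $|\Gamma''|\leq K|b|^{-1/2}$. The tangent direction is a Lipschitz function on the union of these leaves.

\item \emph{Free arcs.} An arc of some $\partial_{k}$ is \emph{free} if none of its points is in a bound period. Free arcs are $C^{2}(b)$. The horizontal sides of $R_{0}$, and those of $Q^{(k)}$ for large $k$, are free. A free arc $\omega$ of length $|\omega|\leq\delta^{3}$ can take a \emph{step} in the following cases; its subarcs may take the same step.
\begin{itemize}
\item If $\omega$ misses $\{|x|<\delta\}$, then $f(\omega)$ is free.
\item Otherwise, $\omega$ and its subarcs have a common binding critical point, with abscissa $x_{\omega}=O(|b|)$. Let $d$ be the distance from $\omega$ to $\{x=x_{\omega}\}$. If $d>0$ and $|\omega|\leq d/(10\log^{2}d)$, then $f^{p}(\omega)$ is free for a bound period $p$ with $K^{-1}|\log d|\leq p\leq K|\log d|$.
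\end{itemize}
If an arc takes consecutive steps of total duration $n$, then any two of its unit tangent vectors $v,v'$ satisfy
\begin{equation}\label{eq:BC}
\|Df^{n}v\|\geq K^{-1}e^{cn},\qquad\|Df^{n}v\|\leq K\|Df^{n}v'\|.
\end{equation}
\end{enumerate}
\end{thm}

Parts (1) and (2) come from \cite[Theorem 1.1]{WY01} and the construction of the boxes there. Part (3) is \cite[Theorem 1.6]{WY01}. Part (4) is from \cite[Section 2]{BV01}, written in our coordinates. Part (5) collects the binding, expansion and distortion estimates of \cite{BC91,BY93}, summarized in \cite[Section 2]{BY00} and established for the curves $\partial_{k}$ in \cite{WY01}. The length condition in (5) places $\omega$ within three adjacent intervals of the usual partition $\{I_{\mu j}\}$. On such an arc, the bound period is taken to be constant.

\subsection{The iterates of a free arc}

\begin{lem}\label{lem:HenonGame}
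Let $\gamma$ be a free arc.
\begin{enumerate}
\item There are $r_{0},K_{0}>0$, independent of $(a,b)$ and $\gamma$, with the following property. If $|\gamma|\leq r_{0}$, then $f^{n}(\gamma)$ contains a free arc of length $r_{0}$ for some $n\leq K_{0}|\log|\gamma||$.
\item Every uniformly perfect set $P$ in the interior of $\gamma$ contains a point whose forward orbit is hyperbolic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be $\theta$-perfect. For (1), take $P=\gamma$ and $\theta=1/3$. Let $r>0$ be small in terms of $\theta,K,c,\delta$. Start with a short $P$-interval $J\subset\gamma$ of length $\ell_{0}\leq r$; for (1), take $J=\gamma$. We let its image take steps, shrinking $J$ when necessary as follows.

Let $\omega=f^{n}(J)$ be the current free arc. If $|\omega|>r$, shrink $J$ about its center until $|\omega|=r$. Put $\ell=|\omega|$. If $\omega$ can take a step, let it do so.

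Otherwise, $\omega$ is within $\ell^{2/3}$ of $\{x=x_{\omega}\}$. Among two disjoint $P$-intervals of length $\theta|J|$ in $J$, choose one whose image misses that line. Replace $J$ by the interval with the same center as the chosen one, and with length $|J|/|\log\ell|^{3}$. By the distortion bound in (\ref{eq:BC}), its image has length $\ell/|\log\ell|^{3}$ up to a factor $K$. The distance $d$ of this image from the line satisfies
\[
\theta\ell/(5K)\leq d\leq\ell^{1/2}.
\]
Since $r$ is small, the new arc can take a step, of duration $p\geq|\log\ell|/(2K)$. Until $J$ is next changed, the length after steps of total duration $j\geq p$ is at least
\begin{equation}\label{eq:gain}
K^{-2}e^{cj}\ell/|\log\ell|^{3}\geq e^{cj/2}\ell.
\end{equation}

By (\ref{eq:BC}) and (\ref{eq:gain}), the length at the end of any step is at least $\ell_{0}/K$. Hence the distances $d$ in all steps of the second kind are at least $\theta\ell_{0}/(5K^{2})$, and every step has duration $O(|\log\ell_{0}|)$. Moreover, until the length first reaches $r$, the length at time $n$ is at least $K^{-1}e^{cn/2}\ell_{0}$. This proves (1).

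The nested intervals converge to a point of $P$. Let $v_{n}$ be the images of its tangent vector. The steps have bounded duration, so (\ref{eq:BC}) gives $\|v_{n}\|\geq\mathrm{const}\cdot e^{c(n-j)}\|v_{j}\|$ for all $n\geq j\geq0$. In orthonormal frames whose first vector is parallel to $v_{n}$, the derivatives are matrices $\left(\begin{smallmatrix}\alpha_{n}&\kappa_{n}\\0&\beta_{n}\end{smallmatrix}\right)$ with bounded entries and $|\alpha_{n}\beta_{n}|=|b|$. The numbers
\[
t_{n}=-\sum_{j\geq n}\frac{\kappa_{j}\beta_{n}\cdots\beta_{j-1}}{\alpha_{n}\cdots\alpha_{j}}
\]
are bounded. The directions $(t_{n},1)$ are invariant and uniformly contracted. This proves (2).
\end{proof}

\subsection{Full expansivity and the fold}

\begin{prop}\label{prop:HenonE}
The map $f$ is fully expansive on $\Lambda$.
\end{prop}

\begin{proof}
Let $E\subset\Lambda$ be a nondegenerate continuum. If $E$ missed $\bigcup f^{n}(\Cr)$, then Theorem \ref{thm:BC}(3) would make it homeomorphic to a compact subset of a subshift. So, after replacing $E$ by an iterate, we may assume that it contains a point $z\in\Cr$.

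For large $k$, the box $Q^{(k)}$ containing $z$ does not contain $E$. By (T1), the component of $z$ in $E\cap Q^{(k)}$ reaches the boundary of the box. Since $\Omega$ lies in the interior of $R_{k}$, it reaches a vertical side. Its projection to the $x$-axis therefore has length at least $\rho^{k}/3$. Let $\gamma$ be the part of the top side of $Q^{(k)}$ over this projection.

By Lemma \ref{lem:HenonGame}(1), some subarc $\gamma'\subset\gamma$ is mapped by $f^{n}$ to a free arc of length $r_{0}$, where $n\leq K_{1}k$ and $K_{1}$ is independent of $b$. Trim the component so that it has the same projection as $\gamma'$. Since $f$ is $5$-Lipschitz on $R_{0}$, the two $n$-th images are at Hausdorff distance $O(5^{K_{1}k}|b|^{k/2})$. This tends to zero with $k$, because $|b|$ is small. Hence some iterate of $E$ has a projection of length at least $r_{0}/2$.

Let $q(x)=1-2x^{2}$. There is $N$ such that $q^{N}$ maps every subinterval of $[-1,1]$ of length $r_{0}/4$ onto $[-1,1]$. As $(a,b)$ is close to $(2,0)$, some iterate of $E$ has a projection containing $[0,3/4]$. It runs from one side to the other of the long stable leaf of $X\approx(1/2,0)$. Trimming near the leaf shows that $E$ crosses $W^{s}(X)$, and Lemma \ref{lem:cross} applies.
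\end{proof}

\begin{prop}\label{prop:HenonF}
The set $\Lambda$ contains a hyperbolic fold.
\end{prop}

\begin{proof}
Choose two disjoint closed intervals in $(-1/4,1/4)$ which one iterate of $q$ maps onto $[-1/2,1/2]$ by expanding diffeomorphisms. For $(a,b)$ near $(2,0)$, they give a Smale horseshoe $\K$. Its unstable leaves through the defining rectangle are graphs $y=g(x)$ over $[-1/4,1/4]$, close to horizontal in the $C^{2}$ sense. The curve $W^{u}(X)$ crosses this rectangle. So $\K$ and these leaves lie in $\Lambda$.

First, we find a tangency on each leaf. By Theorem \ref{thm:BC}(1) and induction, the leaf runs across a nested sequence of boxes. So it contains a point $z\in\Cr$. The curvatures are bounded, and the ratio of height to length of the boxes tends to zero. Hence the tangents to their horizontal sides converge to the tangent $v$ of the leaf at $z$. By Theorem \ref{thm:BC}(2), $\|Df^{j}v\|\leq(K|b|)^{j}$. In particular, the abscissa of $z$ is $O(|b|)$.

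We also have $\|Df^{j}(f(z))(1,0)\|\geq1$ for all $j$. For large $j$ this follows from Theorem \ref{thm:BC}(2), since $Df(0,1)=(1,0)$. For the finitely many other $j$, it follows from $|(q^{j})'(1)|=4^{j}$ by continuity. Let $x=\Gamma(y)$ be the long stable leaf of $f(z)$. Its preimage contains the graph of
\[
h(x)=\Gamma(bx)-1+ax^{2},\qquad|x|\leq1/4.
\]
This graph is tangent to $v$ at $z$, since the contracted direction is unique. As $h''-g''$ is close to $4$, we have $h>g$ except at $z$.

Second, we compare two leaves $g_{1},g_{2}$. Each function $h_{i}-g_{i}$ is nonnegative and has a zero. So their difference vanishes at some point $x_{*}$. That is,
\[
\Gamma_{2}(bx_{*})-\Gamma_{1}(bx_{*})=g_{2}(x_{*})-g_{1}(x_{*}).
\]
The holonomy of the unstable leaves is bi-Lipschitz. The same holds for the long stable leaves, by Theorem \ref{thm:BC}(4) and Gronwall's inequality. Hence the map which sends $g(0)$ to the intersection of $\Gamma$ with the bottom side of $R_{0}$ is bi-Lipschitz. Its image $P$ is a uniformly perfect subset of a free arc.

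Finally, Lemma \ref{lem:HenonGame}(2) gives a point of $P$ with a hyperbolic forward orbit. The corresponding critical value $f(z)$ lies on the same stable leaf. Its orbit is asymptotic to a hyperbolic one, so it is hyperbolic by the cone criterion. Thus $z$ satisfies (F1)--(F3).
\end{proof}

\section{The absence of finite graph models}

\begin{thm}\label{thm:main}
Let $f=\mathbf{L}_{a,b}$ with $(a,b)\in P_{\mathrm{Lozi}}$, or $f=\mathbf{H}_{a,b}$ with $(a,b)\in P_{\mathrm{BC}}$. Then $\Lambda=\overline{W^{u}(X)}$ has the following properties.
\begin{enumerate}
\item For every $k$ there exists $\epsilon>0$ such that $\Lambda$ has no $\epsilon$-map into a graph with at most $k$ edges.
\item It does not embed in the inverse limit of any sequence of continuous maps between graphs with a bounded number of edges. In particular, it is not chainable.
\item It is tree-like and has positive span.
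\end{enumerate}
\end{thm}

\begin{proof}
The continuum $\Lambda$ contains arcs of $W^{u}(X)$. By Propositions \ref{prop:LoziE}, \ref{prop:LoziF}, \ref{prop:HenonE} and \ref{prop:HenonF}, Corollary \ref{cor:criterion} applies. This gives (1) and positive span.

If $\Lambda$ is embedded in an inverse limit, then the coordinate projections restrict to $\epsilon_{n}$-maps of $\Lambda$ with $\epsilon_{n}\to0$. So (1) implies (2).

The map $f$ multiplies area by $|b|<1$. It preserves $\Lambda$, and also the union of the bounded components of its complement. Both sets are bounded, so both have area zero. Thus $\Lambda$ has empty interior and does not separate the plane. Such a continuum is tree-like \cite{Bi51}.
\end{proof}

\appendix

\section{The hyperbolic charts}\label{app:charts}

\begin{proof}[Proof of Lemma \ref{lem:charts}]
Consider the forward half-orbit, with an adapted norm. Take the local stable manifolds as $s$-axes. Take the successive images of a curve tangent to the unstable direction at $z_{1}$ as $u$-axes. By the Hadamard--Perron theorem \cite[Section 6.2]{KH95}, these curves have uniform size and uniformly bounded $C^{2}$ norms. Straighten them and orient them consistently. In the resulting charts, $f$ preserves the axes, has uniformly Lipschitz derivative, and has derivative $\operatorname{diag}(\lambda_{i},\mu_{i})$ at the origin. Here $\inf\lambda_{i}>1>\sup\mu_{i}$ and $\mu_{i}>0$. The backward half-orbit is treated in the same way. This gives (1) for small $r$, and (2) for a small rectangle $Q$.

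Put $L_{k}=\lambda_{1}\cdots\lambda_{k-1}$. For $w\in S_{k}$, (\ref{eq:box}) shows that $f^{i}(w)$ is within $O(r\lambda_{*}^{-\min(i,k-i)})$ of $z_{i}$. Pull back the covector $du_{k}$ along this orbit. At each step, its slope relative to $du_{i}$ is contracted by a fixed factor, and then changed by an amount of the order of the above distance. So this slope is $O(r\vartheta^{\min(i,k-i)})$ for some $\vartheta<1$. The $du$-component is multiplied at step $i$ by $\lambda_{i}(1+O(r\vartheta^{\min(i,k-i)}))$. The errors are summable. Hence, at $f(w)$,
\[
d(u_{k}\circ f^{k-1})=L_{k}\,(du_{1}+O(r)),
\]
uniformly in $k$.

By (F3), the vector $\partial_{\zeta}f$ is uniformly transverse to the $s_{1}$-axis on $Q$. We orient all the $u$-axes of the forward half-orbit so that $du_{1}(\partial_{\zeta}f)>0$. This gives the estimate for $\partial_{\zeta}\tau$ in (\ref{eq:slopes}).

The same estimate holds for $u_{k}\circ f^{k}$ on $S_{k-1}$. By (\ref{eq:box}), $S_{k}$ is the part of $S_{k-1}$ on which $|u_{k}\circ f^{k}|\leq r$. By induction, $S_{k}$ meets each vertical segment in an interval containing a point of the graph of $h$. For large $k$, this interval does not reach the top or the bottom of $Q$, so $\tau$ runs over $[-r,r]$ on it. The statements for $U_{m}$ and $\sigma$ follow by applying the argument to $f^{-1}$, with $M_{m}=(\mu_{-1}\cdots\mu_{-m})^{-1}$.
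\end{proof}

\end{document}
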